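# Noncommutative wormholes without exotic matter in de Rham–Gabadadze–Tolley massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormholes with Gaussian and Lorentzian sources have been constructed in dRGT massive gravity with a degenerate reference metric, for which exotic matter is now known to be unavoidable. We complete that metric to the nondegenerate product of two-dimensional Minkowski space and a sphere, and solve the static equations in closed form. For suitable couplings, asymptotically flat and geodesically complete wormholes obeying the null, weak, strong and dominant energy conditions exist exactly when the smeared mass is at least $e\sqrt{\pi\theta}/4$ (Gaussian) or $\pi\sqrt\psi/2$ (Lorentzian). Asymptotic flatness fixes the graviton potential up to normalization and forces a constant redshift function. For sources with $p_r=-\rho$, we reduce the spherical perturbations to a single wave equation. The asymptotically flat wormholes of this kind have exactly one growing spherical mode, whose rate tends to zero at the mass threshold. An arbitrarily small negative cosmological constant allows wormholes with no growing spherical or axial mode, and spherical stability persists on an open set of couplings.

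## I. Introduction

In general relativity, a traversable wormhole needs matter that violates the null energy condition (NEC) at its throat [1]. Modified gravity offers a way out if its extra terms can supply this violation. The massive gravity of de Rham, Gabadadze and Tolley (dRGT) [2] is a natural candidate. It is free of the Boulware–Deser ghost for a general reference metric [3], and its mass term need not obey the NEC [4]. When the second metric is dynamical, vacuum wormholes have been found numerically by Sushkov and Volkov [5] and in closed form by Rahman, Sen and Bohra [6], who also studied test fields on them.

Wormhole studies with a fixed reference metric often use Vegh's degenerate choice $\mathrm{diag}(0,0,C^2,C^2\sin^2\vartheta)$ [7]. With it, Bhar, Ditta and Errehymy [8] obtained wormholes sourced by the Gaussian [9] and Lorentzian [10] densities of noncommutative geometry. Their solutions violate the NEC and are not asymptotically flat. Stability was inferred there from the Tolman–Oppenheimer–Volkov (TOV) equation, which every static solution satisfies. Recent Casimir wormholes in dRGT gravity also need exotic matter [11]. Hansraj and Banerjee [12] explained why: with this class of reference metrics the mass term drops out of $\rho+p_r$, so the matter violates the NEC at every static spherical throat. They also showed that the contrary claim for Einstein–massive gravity in Ref. [13] conflicts with flare-out.

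In this study we keep the dRGT potential and both densities, allow a cosmological term, and fill in the two vanishing entries of the reference metric. The new reference metric is a homogeneous cylinder with no throat of its own. This change removes the obstruction of Ref. [12].

On our constant-redshift backgrounds, the mass term has the stress tensor of negative-density dust plus a cosmological constant. In general relativity, wormholes made from such dust and a magnetic field were studied in Refs. [14–16], and with nonlinear electrodynamics in Ref. [17]. There the exotic fluid is postulated, and Ref. [16] obtains stability by choosing its equation of state. Here both the background stress and its response to perturbations follow from the dRGT action.

Section II gives the field equations and Section III the solutions. Section IV treats stability, Section V treats light deflection, and Section VI discusses the results and their limits.

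## II. Massive gravity with a nondegenerate reference metric

With $G=c=1$, the action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R-2V)+S_{\rm matter},\qquad V=\sum_{n=0}^4\beta_n e_n(\mathcal K),\qquad \mathcal K=\sqrt{g^{-1}f}, \tag{1}
$$

where $e_n$ are the elementary symmetric polynomials. The couplings of Ref. [8] correspond to $\beta_n=-\tfrac12 n!\,m^2c_n$ for $n\ge1$, and $\beta_0$ is the cosmological term. The coupling $\beta_4$ does not affect the field equations. We take

$$
g=g_{ab}\,dx^adx^b+r^2d\Omega^2,\qquad f=-(d\phi^0)^2+(d\phi^1)^2+C^2d\Omega^2, \tag{2}
$$

with $a,b\in\{0,1\}$ and $C>0$. Constant $\phi^A$ would give back Vegh's metric.

The two angular eigenvalues of $\mathcal K$ equal $C/r$. Writing $\mathcal K_2$ for the remaining block, we have

$$
r^2V=W_0+W_1\,\mathrm{tr}\,\mathcal K_2+W_2\det\mathcal K_2,\qquad W_n=\beta_nr^2+2\beta_{n+1}Cr+\beta_{n+2}C^2 . \tag{3}
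$$

Variation of $g_{ab}$, followed by reversal of the two-dimensional trace, gives

$$
W_1\mathcal K_{ab}+2r\nabla_a\nabla_br=\big[1-W_0-(\nabla r)^2\big]g_{ab}+8\pi r^2\big(T^c{}_c\,g_{ab}-T_{ab}\big). \tag{4}
$$

As in the vielbein formulation [18], choose the orthonormal coframe $e^A$ of $g_{ab}$ for which $d\phi^A=\mathcal K^A{}_Be^B$ with $\mathcal K_{AB}$ symmetric. The last two terms of Eq. (3) then define the two-form $W_1\epsilon_{AB}e^A\wedge d\phi^B+W_2\,d\phi^0\wedge d\phi^1$, which is stationary under local boosts of $e^A$. Variation of $\phi^A$ therefore gives

$$
d\big(W_1e^A+W_2\,d\phi^A\big)=0 . \tag{5}
$$

If the matter is conserved, the angular Einstein equation follows from Eqs. (4) and (5) by the Bianchi identity wherever $dr\neq0$. It then holds at a throat by continuity.

## III. Wormhole solutions

We consider static configurations

$$
ds^2=-N^2dt^2+dl^2+r(l)^2d\Omega^2,\qquad \phi^0=qt,\qquad \phi^1=Z(l), \tag{6}
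$$

with $T^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$. A prime denotes $\partial_l$, a dot denotes $\partial_t$, and a comma denotes a partial derivative. We put $h=r'^2=1-b(r)/r$, where $b$ is the shape function. The eigenvalues of $\mathcal K_2$ are $\lambda_0=q/N$ and $\lambda_1=Z'$. We impose the following conditions.

- **Throat and flare-out:** $r'$ vanishes only at $l=0$, where $r=r_0$ and $r''>0$, and $r\to\infty$ as $l\to\pm\infty$.
- **Regularity:** $N$, $\lambda_0$ and $\lambda_1$ are positive, so there is no horizon and $f$ is nondegenerate.
- **Asymptotic flatness, when required:** $N\to1$, $rN'\to0$, $h\to1$ and $r^2p_r\to0$.

### A. General solution and asymptotic flatness

Equation (5) reduces to $(NW_1+qW_2)'=0$. Together with Eq. (4), this gives

$$
NW_1+qW_2=J, \tag{7}
$$

$$
h\Big(1+\frac{2rN_{,r}}{N}\Big)=1-W_0-\frac{qW_1}{N}+8\pi r^2p_r, \tag{8}
$$

$$
W_1\lambda_1=1-W_0-8\pi r^2\rho-h-rh_{,r}, \tag{9}
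$$

where $J$ is a constant. Given $\rho$ and $p_r$, these equations determine $N$, $h$ and $\lambda_1$ in turn. The TOV equation then gives $p_t$. At the throat,

$$
8\pi r_0^2(\rho+p_r)=W_1(\lambda_0-\lambda_1)-2r_0r'' . \tag{10}
$$

The first term on the right is absent for Vegh's metric. It is the term that allows ordinary matter.

Suppose that one end is asymptotically flat and that the NEC holds at the throat. Equation (10) shows that $W_1\not\equiv0$. Multiplying $f$ by a constant only redefines $C$ and the $\beta_n$, so we set $q=1$. Equation (8) then requires

$$
NW_0+W_1\to0\qquad(r\to\infty). \tag{11}
$$

The terms of order $r^2$ in Eqs. (7) and (11) give $\beta_0=\beta_2=-\mu$, where $\mu\equiv\beta_1$. If $\mu$ vanished, the terms of order $r$ in Eq. (7) would give $\beta_3=0$, and hence $W_1\equiv0$. Thus $\mu\ne0$.

Writing $\beta_3=\mu+\delta$, we can rearrange Eq. (7) as

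$$
NW_0+W_1=2\delta Cr+(N+1)\delta C^2+\text{const}.
$$

By Eq. (11), both $\delta$ and the constant vanish. The left side is then $-\mu(N-1)(r-C)^2$, and it vanishes identically. Hence $N\equiv1$.

Up to the irrelevant $\beta_4$, the potential is therefore the case $\Lambda=0$ of

$$
V=\Lambda-\mu\det(1-\mathcal K),\qquad W_1=-W_2=\mu(r-C)^2,\qquad W_0=\Lambda r^2-W_1 . \tag{12}
$$

For any $\Lambda$, this potential admits $N=q=1$, and the remaining equations become

$$
h=1-\Lambda r^2+8\pi r^2p_r,\qquad p_t=\frac{(r^2p_r)_{,r}}{2r},\qquad 1-\lambda_1=\frac{rh_{,r}+8\pi r^2(\rho+p_r)}{\mu(r-C)^2}. \tag{13}
$$

When $\Lambda=0$, the throat has $8\pi r_0^2p_r=-1$. We have proved the following.

**Result 1.** *An asymptotically flat wormhole of the form (6) that obeys the NEC at its throat has the potential (12) with $\Lambda=0$, up to a rescaling of $f$. Its redshift function is constant, and $8\pi r_0^2\rho(r_0)\ge1$.*

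### B. Model I with Gaussian distribution

The Gaussian density is $\rho=M(4\pi\theta)^{-3/2}e^{-r^2/4\theta}$. To treat both sources together, we write

$$
8\pi r^2\rho=\bar M F(x),\qquad x=r^2/r_*^2,\qquad \bar M=M/M_c . \tag{14}
$$

In the present case,

$$
F=xe^{1-x},\qquad r_*=2\sqrt\theta,\qquad M_c=\frac{e\sqrt{\pi\theta}}4 . \tag{15}
$$

For $\Lambda=0$ and $\bar M\ge1$, Eq. (13) is solved by

$$
p_r=-\frac\rho x,\qquad p_t=\rho,\qquad b(r)=r\,e^{-(r^2-r_0^2)/4\theta}. \tag{16}
$$

The throat lies at $x_0=1+\ln\bar M\ge1$.

### C. Model II with Lorentzian distribution

The Lorentzian density $\rho=M\sqrt\psi/[\pi^2(r^2+\psi)^2]$ has the form (14) with

$$
F=\frac{4x}{(1+x)^2},\qquad r_*=\sqrt\psi,\qquad M_c=\frac{\pi\sqrt\psi}2 . \tag{17}
$$

For $\Lambda=0$ and $\bar M\ge1$, Eq. (13) is solved by

$$
p_r=-\frac{1+x}{2x}\rho,\qquad p_t=\frac\rho2,\qquad b(r)=r\,\frac{r_0^2+\psi}{r^2+\psi}. \tag{18}
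$$

The throat lies at $x_0=2\bar M-1\ge1$.

For both densities, $F$ has its maximum $F(1)=1$, and $-\tfrac12<F_{,x}<0$ for $x>1$.

### D. Model III with $p_r=-\rho$

We now use either density with the equation of state of Ref. [9], and allow $\varepsilon\equiv-\Lambda r_*^2\ge0$. Equation (13) gives

$$
p_r=-\rho,\qquad p_t=-\rho-\tfrac12r\rho_{,r},\qquad h=1+\varepsilon x-\bar MF(x). \tag{19}
$$

Let $\bar M\ge1+\varepsilon$, with strict inequality if $\varepsilon=0$. Then $h$ has exactly one zero $x_0\ge1$, and on $x\ge x_0$

$$
0<h_{,x}\le D\equiv\varepsilon+\tfrac12\bar M,\qquad 0\le h\le D(x-1). \tag{20}
$$

For $\varepsilon=0$ the ends are asymptotically flat. For $\varepsilon>0$ they approach the static open universe with curvature radius $L=|\Lambda|^{-1/2}$. At bounded $\bar M$, the geometry is nearly flat for $r_*\ll r\ll L$.

### E. Proper radial distance and regularity

In all three models we assume

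$$
C\le r_*/2,\qquad \mu r_*^2\ge80(\bar M+2\varepsilon)=160D . \tag{21}
$$

The function $r(l)$ solves $r''=h_{,r}/2$ with $r(0)=r_0$ and $r'(0)=0$. It is analytic and even, and it exists for all $l$ because $h\le1+|\Lambda|r^2$. The spatial metric is thus complete. Since $N=1$, the spacetime is geodesically complete and globally hyperbolic.

Because $r-C\ge r/2$, Eq. (13) bounds $\lambda_1$:

- In Models I and II, the numerator of $1-\lambda_1$ is $8\pi r^2(\rho+p_r+2p_t)\le3\bar M$, so $0<1-\lambda_1\le3/20$.
- In Model III, $0<1-\lambda_1\le8D/(\mu r_*^2)\le1/20$.

Hence $Z=\int\lambda_1dl$ is a diffeomorphism of the line, and $f$ is nondegenerate everywhere.

### F. Energy conditions

In Models I and II, $x\ge1$ implies $-\rho\le p_r<0<p_t\le\rho$. The null, weak, strong and dominant conditions therefore hold everywhere.

In Model III, the Lorentzian source has $p_t=\rho(x-1)/(x+1)$ and also obeys all four conditions. The Gaussian source has $p_t=(x-1)\rho$. It obeys the first three everywhere, and the dominant condition only for $x\le2$.

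Conversely, Result 1 requires $\bar MF(x_0)\ge1$, and $F\le1$. This gives our second result.

**Result 2.** *For either density and any $M\ge M_c$, the potential (12) with $\Lambda=0$ and the bounds (21) admits a smooth, geodesically complete wormhole with two asymptotically flat ends whose matter obeys all four energy conditions. For $M<M_c$, no couplings or pressures give an asymptotically flat wormhole of the form (6) that obeys even the NEC.*

## IV. Stability by analyzing linear perturbations

Stability depends on the matter dynamics, which we now specify for Model III. We take $S_{\rm matter}=-\int\sqrt{-g}\,\rho(\mathsf n)\,d^4x$, where $\mathsf n$ is the norm of the area form pulled back by a map from spacetime to the unit sphere.

In spherical symmetry, $\mathsf n=r^{-2}$. Thus $T_{ab}=-\rho(r)g_{ab}$, with the same function $\rho(r)$ even in time-dependent configurations. The tangential pressure $\mathsf n\rho_{,\mathsf n}-\rho$ agrees with Eq. (19). We write $A(r)=W_0+8\pi r^2\rho$.

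### A. Spherical perturbations

We allow general couplings and a general background $N$, with $W_1\neq0$. Define

$$
\nu=\frac{N'}N=r'\Gamma,\qquad \Gamma(r,\lambda_0)=-\frac{W_{1,r}+\lambda_0W_{2,r}}{W_1},\qquad \Delta=1-\frac{2rhW_{2,r}}{W_1^2}. \tag{22}
$$

The background satisfies

$$
W_1\lambda_0=1-A-h-2rr'\nu,\qquad W_1(\lambda_0-\lambda_1)=2r(r''-r'\nu).
$$

Adapt the coordinates to the coframe of Eq. (5), so that $e^0=N(1+n)dt$ and $e^1=(1+a)dl$. Let $\xi=\delta r$ and $j=\mathcal K^0{}_1=-\mathcal K^1{}_0$. The perturbation of $X=r'/(1+a)$ is $y=\xi'-r'a$.

Away from the throat, put $\zeta=\xi/r'$ and subtract the effect of a radial displacement by $\zeta$:

$$
\tilde a=a-\zeta',\qquad \tilde y=y-r''\zeta=-r'\tilde a,\qquad \tilde n=n-\nu\zeta,\qquad \tilde\lambda=\delta\lambda_0-\lambda_0'\zeta .
$$

The off-diagonal component of Eq. (4) is

$$
NW_1j=2r(\dot y-\nu\dot\xi)=2r\dot{\tilde y}+W_1(\lambda_0-\lambda_1)\dot\zeta . \tag{23}
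$$

Since $\dot\phi^1=-Nj$, the quantity $\delta\phi^1+2r(y-\nu\xi)/W_1$ is independent of time. A residual transformation $l\to l+\Xi(l)$ shifts it by $\lambda_0\Xi$, so we set it to zero:

$$
\delta\phi^1-\lambda_1\zeta=-2r\tilde y/W_1-\lambda_0\zeta . \tag{24}
$$

To first order, the $11$ component of Eq. (4) reads $W_1(\phi^1)'=(1+a)(1-A-X^2)-2rX'$. Its linearization is

$$
W_1(\delta\phi^1-\lambda_1\zeta)'=(W_1\lambda_0+2rr'\nu)\tilde a-2(r\tilde y)' .
$$

Inserting Eq. (24) and using $\nu+W_1'/W_1=-\lambda_0r'W_{2,r}/W_1$, we obtain

$$
\Delta\,\tilde a+\zeta'-\nu\zeta=0 . \tag{25}
$$

The $e^1$ component of Eq. (5) is

$$
W_1\dot a+W_{1,r}\dot\xi+W_{2,r}(\lambda_1\dot\xi+Nr'j)=0.
$$

By Eq. (23), this is $W_1$ times the time derivative of Eq. (25), so it adds nothing. Setting $\zeta=N\eta$, we find $\tilde y=Nr'\eta'/\Delta$.

The $e^0$ component of Eq. (5) says that $N'/N=r'\Gamma(r,\lambda_0)$ also holds for the perturbed fields. The $00$ component of Eq. (4) is then $W_1\lambda_0=1-A-X^2(1+2r\Gamma)+2r\ddot r/N^2$. These two equations linearize to

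$$
\tilde n'=-\frac{r'W_{2,r}}{W_1}\tilde\lambda,\qquad W_1\Delta\,\tilde\lambda=-2r'(1+2r\Gamma)\tilde y+\frac{2rr'}N\ddot\eta . \tag{26}
$$

The last condition is that $d\phi^0$ be closed, namely $(N\tilde\lambda+q\tilde n)'=\partial_tj$. By Eq. (7) and the first of Eqs. (26), this is

$$
(N^2W_1\tilde\lambda)'=NW_1\,\partial_tj .
$$

When we substitute Eqs. (23) and (26), the terms in $\ddot\eta'$ cancel. What remains is $kh\,\ddot\eta=(Ph\,\eta')'$, where

$$
k=\Big(\frac{rN}\Delta\Big)_{,r}+rN_{,r}+\frac{r^2Nh_{,r}W_{2,r}}{W_1^2\Delta},\qquad P=\frac{N^2(N+2rN_{,r})}{\Delta^2}. \tag{27}
$$

The variable $\chi=r'\eta=\xi/N$ therefore satisfies

$$
k\ddot\chi=(P\chi')'-\tfrac12Y_{,r}\,\chi,\qquad Y\equiv Ph_{,r}. \tag{28}
$$

This equation is regular at the throat.

Conversely, every smooth solution of Eq. (28) gives a smooth solution of all the linearized equations. Indeed, Eq. (25) reads $\Delta a=(\Delta-1)\zeta'+\nu\zeta$. This is regular because $\Delta-1=O(r'^2)$ and $\nu=O(r')$. The fields $j$, $\delta\phi^1$, $\delta\lambda_0$ and $n$ then follow from the equations above in their regular, untilded form.

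### B. Stability criterion

Suppose that $k$ and $P$ lie between positive constants. Equation (28) conserves

$$
\mathcal E=\int k\dot\chi^2\,dl+Q[\chi],\qquad Q[\chi]=\int\big(P\chi'^2+\tfrac12Y_{,r}\chi^2\big)dl .
$$

Let $Y_0=Y(r_0)>0$ and $w=(Y-Y_0)/(2r')$, which is smooth at the throat. Using $r''=Y/(2P)$, we find

$$
w'+\frac{w^2}P=\frac12Y_{,r}-\frac{Y_0(Y-Y_0)}{4hP}.
$$

Integration by parts now gives

$$
Q[\chi]=\int\Big[P\Big(\chi'-\frac wP\chi\Big)^2+\frac{Y_0(Y-Y_0)}{4hP}\chi^2\Big]dl . \tag{29}
$$

Assume that

$$
\inf_{r>r_0}\frac{Y-Y_0}{r-r_0}>0 \tag{30}
$$

and that $k$, $P$ and $Y_{,r}$ have finite limits at infinity, as they do below. Then $Q>0$ for every nonzero $\chi\in H^1$. Moreover, the essential spectrum of the spatial operator in Eq. (28) starts at $\lim Y_{,r}/(2k)>0$. The whole spectrum is therefore bounded away from zero, and $\mathcal E$ controls $\|\chi\|_{H^1}^2+\|\dot\chi\|_{L^2}^2$.

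In particular, $\delta r$ remains uniformly bounded for all time. Applying the estimate to time derivatives of $\chi$ bounds the metric perturbations on every bounded range of $l$, for smooth compactly supported data. This is what we mean by spherical stability.

For Model III, we have $P=\Delta^{-2}$ and $\Delta=1+\gamma h$, where $\gamma=4r/[\mu(r-C)^3]$ is decreasing. Put $\varpi=r\gamma h_{,r}/2$. Equations (20) and (21) give

$$
0\le\Delta-1\le\frac15\Big(1-\frac1x\Big),\qquad 0<\varpi\le\frac{32D}{\mu r_*^2}\le\frac15 . \tag{31}
$$

Equation (27) then yields

$$
k\Delta^2=\Delta-rh\gamma_{,r}-\varpi(2+\Delta)\ge\Delta(1-3\varpi).
$$

Hence $k\ge1/3$ and $25/36\le P\le1$. The coefficient $k$ is also bounded above.

### C. Stable wormholes

**Arbitrarily small $|\Lambda|$.** Take either density, any $\varepsilon>0$, and $\bar M=1+\varepsilon$. Then $r_0=r_*$, $Y_0=2\varepsilon/r_*$ and $h_{,r}\ge2\varepsilon r/r_*^2$.

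Since $1-1/x\le\ln x$, Eq. (31) gives $\Delta^2\le x^{2/5}$. Therefore

$$
Y\ge Y_0\,(r/r_*)^{1/5}.
$$

At infinity, $Y/r$ has a positive limit. Condition (30) follows.

**A throat farther from the core.** Take the Lorentzian density with $\varepsilon=1$ and $\bar M=27/8$, so that $x_0=2$. For $x\ge2$,

$$
r_*^2F_{,rr}=\frac{4(6x^2-16x+2)}{(1+x)^4}\le\frac{24(x-2)}{(1+x)^3}<\frac12 .
$$

Using $\Delta_{,r}\le\gamma h_{,r}$ and Eq. (31), we obtain

$$
r_*^2\Delta^2Y_{,r}\ge r_*^2\Big(h_{,rr}-\frac{4\varpi h_{,r}}r\Big)\ge2\varepsilon-\frac{\bar M}2-\frac{256D^2}{\mu r_*^2}=\frac5{16}-\frac{1849}{\mu r_*^2}.
$$

Condition (30) thus holds for $\mu r_*^2\ge6000$. In this example the tangential sound speed obeys $0\le dp_t/d\rho=(x-2)/(x+1)<1$ everywhere.

**General couplings.** Start from either example and vary $\beta_0,\dots,\beta_3$, $J$ and $M$ in Eqs. (7)–(9), keeping $p_r=-\rho$. The functions $N$, $h/r^2$, $\lambda_1$, $\Delta$, $k$, $P$ and $Y/r$ are smooth in these parameters and in $1/r$, up to and including $1/r=0$.

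The simple zero $r_0$ of $h$ persists. Before the variation, the functions

$$
N,\quad\lambda_1,\quad\Delta,\quad k,\quad P,\quad\frac h{r(r-r_0)},\quad\frac{Y-Y_0}{r-r_0}
$$

are continuous and positive on the compact interval $0\le1/r\le1/r_0$. They therefore remain positive for small variations. Regularity, completeness and Eq. (30) all persist.

The energy conditions depend only on $x_0\ge1$. In the first example we can make this inequality strict by first increasing $M$ slightly.

### D. Asymptotically flat wormholes

Now take $\varepsilon=0$ in Model III. Then $k,P\to1$ and $Y_{,r}\to0$, so the essential spectrum is $[0,\infty)$. The static solution $\chi=r'$ has one node, which signals an instability, as it does for phantom-scalar wormholes [19]. To prove this, we use the identity

$$
P\chi'^2+\tfrac12Y_{,r}\chi^2=Ph\,\eta'^2+\big(\tfrac12Yr'\eta^2\big)',\qquad \chi=r'\eta . \tag{32}
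$$

Take a continuous test function equal to $|r'|$ for $l_1\le|l|\le l_2$ and constant for $|l|\le l_1$. Let $\eta$ fall linearly to zero over $l_2\le|l|\le2l_2$. Then

$$
Q=-Y_0r''(0)\,l_1+O(l_1^3)+O(1/l_2),
$$

which is negative for small $l_1$ and sufficiently large $l_2$.

Equation (32) also gives $Q\ge0$ whenever $\chi(0)=0$. There is therefore exactly one negative eigenvalue $-\sigma^2$. Its eigenfunction is nonzero at the throat, where $\delta r$ is gauge invariant, so the growing mode $e^{\sigma t}$ is physical.

To bound its rate, we use Eq. (29):

$$
\sigma^2\le\sup_{r>r_0}\frac{Y_0(Y_0-Y)}{4hPk}. \tag{33}
$$

Let $\bar M\downarrow1$ at fixed $\mu$, $C$ and $r_*$. The maximum of $F$ is nondegenerate, so $r_0-r_*$ and $Y_0$ are both of order $\sqrt{\bar M-1}$.

At $\bar M=1$ and $r=r_*$, we have $Y_{,r}=h_{,rr}>0$. By continuity there is a fixed $r_1>r_*$ such that $Y\ge Y_0$ on $[r_0,r_1]$ for $\bar M$ near 1. On $r\ge r_1$, we have $Y>0$, and $hPk$ is bounded below uniformly. Equation (33) gives

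$$
\sigma r_*=O\big(\sqrt{\bar M-1}\big). \tag{34}
$$

On $[r_0,2r_*]$, the function $h$ is bounded below by a fixed multiple of $(r-r_*)^2-(r_0-r_*)^2$. The light-crossing time of the region $r<2r_*$ is therefore only $O(r_*|\ln(\bar M-1)|)$. The ratio of growth time to crossing time can be made arbitrarily large.

### E. Axial perturbations

We return to the $N=1$ backgrounds of Model III, for any $\varepsilon\ge0$. By rotational symmetry, it suffices to consider axisymmetric axial modes. These have the form

$$
g_{\varphi\varphi}\,d\varphi^2\to\mathcal R^2(d\varphi+\omega_idx^i)^2,\qquad \mathcal R=r\sin\vartheta,\qquad i\in\{t,l,\vartheta\}.
$$

We keep $f$ fixed and shift the azimuth of the matter map by $\Pi$. The quadratic action has three contributions.

First, the Kaluza–Klein formula changes the scalar curvature by $-\frac14\mathcal R^2\mathcal F_{ij}\mathcal F^{ij}$, where $\mathcal F=d\omega$.

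Second, let $u=C/r$, and let $v_i$ be the orthonormal components of $\mathcal R\omega$. Each $v_i$ mixes the eigenvalue $\lambda_i$ of $\mathcal K$ with the azimuthal eigenvalue $u$. The determinant of this block is unchanged, and its trace becomes $[(\lambda_i+u)^2\pm u^2v_i^2]^{1/2}$, with the minus sign for $i=t$. Cross terms between different $v_i$ vanish at second order by reflection symmetry. In $\det(1-\mathcal K)$, each spatial contribution is multiplied by $1-\lambda_0=0$, so only $v_t$ contributes.

Third, the matter variable becomes

$$
\mathsf n^2=r^{-4}\big\{1-\mathcal R^2(\dot\Pi-\omega_t)^2+\mathcal R^2(\Pi'-\omega_l)^2\big\}.
$$

Adding the three contributions gives

$$
\frac{16\pi\mathcal L}{\mathcal R^2}=-\frac14\mathcal F_{ij}\mathcal F^{ij}+\mu\frac{u^2(1-u)(1-\lambda_1)}{1+u}\,\omega_t^2+8\pi(\rho+p_t)\big[(\dot\Pi-\omega_t)^2-(\Pi'-\omega_l)^2\big]. \tag{35}
$$

We have $u<1$, $\lambda_1<1$ and $\rho+p_t>0$. After use of the constraint from $\omega_t$, as for a Proca field, the conserved energy is a sum of the squares in Eq. (35) with positive coefficients.

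An exponentially growing mode of finite energy must have zero energy. This forces $\omega_t=\dot\omega_i=\dot\Pi=0$, so no such mode exists.

**Result 3.** *Under the bounds (21), Model III has the following properties.*

1. *For every $\Lambda<0$, the wormhole with $M=M_c(1+|\Lambda|r_*^2)$ is spherically stable. With the Lorentzian density, it also obeys all four energy conditions.*
2. *Such spherically stable wormholes exist on an open set of couplings and masses.*
3. *For $\Lambda=0$, there is exactly one growing spherical mode, and its rate obeys Eq. (34).*
4. *For every $\Lambda\le0$, the $N=1$ wormholes have no exponentially growing axial mode in any multipole.*

## V. Photon deflection angle on null geodesics

For the asymptotically flat solutions, a photon with closest approach $r_c>r_0$ is deflected by

$$
\alpha(r_c)=2\int_{r_c}^\infty\frac{r_c\,dr}{r\sqrt{h\,(r^2-r_c^2)}}-\pi . \tag{36}
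$$

For $h=1$, the first term equals $\pi$. All our asymptotically flat solutions have $0<h<1$ outside the throat, so $\alpha>0$ for every such ray. In Model II, expansion at large $r_c$ gives $\alpha\simeq M\sqrt\psi/r_c^2$.

These wormholes thus attract light, whereas Ref. [8] reported negative deflection angles. For the negative $m^2c_1$ tabulated there, $1-b/r$ becomes negative again at large $r$, so the integral in Eq. (36) cannot be extended to infinity.

## VI. Discussions

The need for exotic matter found in Refs. [8, 11, 12] comes from the degenerate reference metric. With its nondegenerate completion, the same Gaussian and Lorentzian densities support exact, complete, asymptotically flat wormholes that obey all four energy conditions above a sharp mass threshold. For $p_r=-\rho$, the perturbation equations identify one spherical instability in the flat case and give stable solutions for every negative $\Lambda$.

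The results have the following limits.

- We have not obtained exact asymptotic flatness and stability together. They are incompatible in Model III, and we have assigned no matter dynamics to Models I and II.
- Nonspherical polar perturbations and nonlinear stability remain open. In Model III, $dp_t/d\rho<0$ for $x<2$, so a short-wavelength polar instability should be expected there unless the matter has shear rigidity. The second example in Section IV C avoids this region.
- The graviton terms themselves violate the NEC, as flare-out requires. The positive quantity $\mathcal E$ proves classical linear stability, but we do not claim that it is the canonical energy. The sign of the kinetic term of $r$ in the reduced action suggests that the spherical mode carries negative energy.
- Our sufficient condition (21) requires $\mu^{-1/2}$ to be smaller than the throat. Also, $\mathcal K$ does not tend to the identity at infinity. We therefore do not propose these couplings as a model of our universe.
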